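\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\BZ{\mathbb Z}
\def\BC{\mathbb C}
\def\BF{\mathbb F}
\def\HH{{\bf H}^3}
\def\calO{\mathcal O}
\def\calH{\mathcal H}
\def\PSL{\mathrm{PSL}}
\def\GL{\mathrm{GL}}
\def\Vol{\mathrm{Vol}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Isospectral 1-cusped covers of the figure-eight knot complement]
{Isospectral non-isometric 1-cusped covers of the figure-eight knot complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
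Garoufalidis and Reid proved the existence of infinitely many pairs of
non-isometric $1$-cusped hyperbolic $3$-manifolds that share their (infinite)
discrete spectrum, their Eisenstein series and their complex length spectrum.
We give a short proof that can be checked by hand. The pairs are $49$-fold
covers of cyclic covers of the figure-eight knot complement, obtained by
reducing modulo both primes above $7$ in the Eisenstein integers.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

Kac's question \cite{Kac} of whether a shape is determined by its spectrum
has been answered negatively for many classes of manifolds, most often by the
method of Sunada \cite{Su}. For closed hyperbolic 3-manifolds see
\cite{Vig,Reid}, and for non-compact surfaces see \cite{BroD}. This note gives
a new and simpler proof of the following theorem of Garoufalidis and Reid
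\cite[Thm.1.1]{GR}, including all the additional conclusions of
\cite[Thm.2.5]{GR} (these are listed in Theorem \ref{detailed} below).

\begin{theorem}
\label{main}
Among orientable 1-cusped hyperbolic 3-manifolds of finite volume, there exist
infinitely many isospectral pairs whose members are not isometric.
\end{theorem}

The main difficulty is to make sure that the covers supplied by Sunada's method
are not isometric. In \cite{GR} this is done by choosing non-arithmetic base
manifolds that are minimal in their commensurability classes. That route uses
Margulis' theorem on commensurators, a computer determination of the
commensurator of a link group \cite{GHH}, computations in a trace field of
degree $10$, and a theorem from \cite{Reid} on minimality after hyperbolic Dehn
surgery. Infinitely many eigenvalues are then obtained by adapting a theorem of
Venkov \cite{Ven1} to dimension $3$. Linowitz's extension to several cusps
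\cite{Lin} also starts from a minimal manifold found by computer.

None of these ingredients is needed here. We work inside the Bianchi group
$\PSL(2,\BZ[\omega])$, where $\omega=e^{2\pi i/3}$. As $7$ splits in
$\BZ[\omega]$, this group maps onto $\PSL(2,7)\times\PSL(2,7)$, and we pull
back the subgroups
$$
H_1\times H_1 \qquad\text{and}\qquad H_1\times H_2,
$$
where $H_1$ and $H_2$ are the stabilizers of a point and of a line in the Fano
plane. An isometry between 1-cusped covers has to preserve the Ford horoballs,
and therefore respects whether or not the two factors are conjugate to each
other. They are conjugate in the first subgroup, and not in the second.

Several of the ideas have earlier sources. Reduction modulo a prime of norm
$7$, and the use of coprime orders to obtain a single cusp, come from
\cite{GR}. Brooks and Davidovich \cite[Sec.4]{BroD} used a second prime to
destroy an unwanted isometry between congruence surfaces built from
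$\PSL(2,7)$. The use of horoball packings to control commensurability is taken
from Goodman, Heard and Hodgson \cite{GHH}. Our contribution is to combine
these at the two complex conjugate primes above $7$, where there is nothing
left to compute. Besides textbook spectral theory, we quote only the
isomorphism $\PSL(2,7)\cong\GL(3,2)$ and Riley's description \cite{Ri} of the
figure-eight knot group.

\section{What is the spectrum of a 1-cusped cover?}

All manifolds are orientable and of finite volume. We use the model
$\HH=\{w=(z,y): z\in\BC,\ y>0\}$, and write $\Gamma_x$ for the stabilizer of a
boundary point $x$ in a group $\Gamma$.

Let $\Gamma<\PSL(2,\BC)$ be a lattice, possibly with torsion, that has one
cusp, so that its parabolic fixed points form a single orbit $\Gamma x$. A
subgroup $\Gamma'$ of finite index has the same parabolic fixed points. Hence
\begin{equation}
\tag{$\ast$}
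\label{cusp}
\Gamma' \text{ has one cusp} \iff \Gamma=\Gamma'\,\Gamma_x,
\qquad\text{and in that case}\quad [\Gamma_x:\Gamma'_x]=[\Gamma:\Gamma'].
\end{equation}

\subsection{The spectral data}

Let $M=\HH/\Gamma$ be a 1-cusped manifold with $\infty$ as a parabolic fixed
point. Then $P=\Gamma_\infty$ is a lattice of translations of $\BC$. The
{\em discrete spectrum} of $M$ is the list of eigenvalues of the Laplacian on
$L^2(M)$, with multiplicities. A function $f\in L^2(M)$ is {\em cuspidal} if
its integral over the torus $(\BC/P)\times\{y\}$ vanishes for almost every
$y>0$. We use the following standard facts, for which see
\cite[Chapters 3, 4 and 6]{EGM}.

\begin{enumerate}
\item[(a)] The $L^2$-eigenspaces of the Laplacian are finite dimensional. This
holds for any number of cusps.
\item[(b)] The space of cuspidal functions has an orthonormal basis of
eigenfunctions.
\item[(c)] The {\em Eisenstein series}
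$E(w,s)=\sum_{\gamma\in P\backslash\Gamma}y(\gamma w)^s$ converges for
$\mathrm{Re}(s)>2$ and continues meromorphically to $\BC$. Its mean over
$(\BC/P)\times\{y\}$ is $y^s+\phi(s)y^{2-s}$ for a meromorphic function $\phi$,
the {\em scattering function}.
\end{enumerate}

\begin{definition}[{\cite[Def.2.1]{GR}}]
Two 1-cusped manifolds are {\em isospectral} if their discrete spectra are
infinite and equal, and their scattering functions have the same poles with
the same multiplicities.
\end{definition}

The multiplicity of a pole is its order, to which \cite{GR} adds the dimension
of the corresponding eigenspace when the residue of $E$ is an
$L^2$-eigenfunction. In particular, two manifolds with the same infinite
discrete spectrum and the same Eisenstein series are isospectral.

\subsection{Eisenstein series and eigenvalues of a cover}

Part (1) of the next lemma is in \cite[Sec.5]{Lin}; compare
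\cite[Lem.2.3]{GR}. The phenomenon in part (2) is known for Fuchsian groups
from Venkov's work on cycloidal subgroups (see \cite{Ven2}).

\begin{lemma}
\label{cover}
Let $M'=\HH/\Gamma'$ be a 1-cusped cover of $M$ of finite degree $k>1$. Then
\begin{enumerate}
\item $M'$ and $M$ have the same Eisenstein series;
\item the discrete spectrum of $M'$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P'=P\cap\Gamma'$. By \eqref{cusp} we have $\Gamma=\Gamma'P=P\Gamma'$. The
natural map $P'\backslash\Gamma'\to P\backslash\Gamma$ is therefore a
bijection, and the two Eisenstein series agree term by term.

For (2), consider the functions $f\in C_c^\infty(M')$ whose sum over every
fiber of $M'\to M$ is zero. They form an infinite dimensional space: over a
small ball in $M$, place any test function on one sheet and its negative on
another. Let $\delta_1,\dots,\delta_k$ represent $P'\backslash P$. These
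elements also represent $\Gamma'\backslash\Gamma$, so for every $w\in\HH$ the
points $\delta_jw$ project bijectively to a fiber. Thus, with $dA$ denoting
Euclidean area,
$$
\int_{\BC/P'}f(z,y)\,dA=\int_{\BC/P}\,\sum_{j=1}^k f(\delta_j(z,y))\,dA=0
$$
for all $y>0$. All these functions are cuspidal, and (2) follows from (a)
and (b).
\end{proof}

\subsection{Complex lengths and the full statement}

The {\em complex length} of a closed geodesic is $\ell+i\theta$, where $\ell$
is its length and $\theta$, taken modulo $2\pi$, is the rotation angle of its
holonomy. The {\em complex length spectrum} lists these numbers with
multiplicities. We can now state precisely what we prove.

\begin{theorem}
\label{detailed}
Let $n\geq 1$ be prime to $7$, and let $X_n$ be the $n$-fold cyclic cover of
the figure-eight knot complement. Then $X_n$ is 1-cusped, and it has two
1-cusped covers of degree $49$ that are isospectral and not isometric. These
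covers have infinite discrete spectrum, equal Eisenstein series and equal
complex length spectra.
\end{theorem}

The two covers have volume $49n\Vol(X_1)$, so different values of $n$ give
different pairs. Hence Theorem \ref{detailed} implies Theorem \ref{main} and
\cite[Thm.2.5]{GR}.

\section{Sunada's method with one cusp}

Call subgroups $K_1,K_2$ of a finite group $F$ {\em almost conjugate} if the
permutation characters $\chi_1,\chi_2$ of $F$ on $F/K_1$ and $F/K_2$ are equal.
We include the usual argument for Sunada's theorem \cite{Su}; compare
\cite[Thm.3.1]{GR}.

\begin{proposition}
\label{sunada}
Let $M=\HH/\Gamma$ be a 1-cusped manifold, $\rho:\Gamma\to F$ a surjective
homomorphism, and $K_1,K_2$ almost conjugate proper subgroups of $F$. If both
covers $M_i=\HH/\rho^{-1}(K_i)$ are 1-cusped, then they have the same infinite
discrete spectrum, the same Eisenstein series and the same complex length
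spectrum.
\end{proposition}

\begin{proof}
By Lemma \ref{cover}, the Eisenstein series agree and the discrete spectra are
infinite. Let $V$ be the $\lambda$-eigenspace of the Laplacian on
$L^2(\HH/\ker\rho)$. It is a finite dimensional representation of $F$, with
character $\chi_V$ say. The $\lambda$-eigenspace of $M_i$ is $V^{K_i}$. By
Frobenius reciprocity its dimension is $\langle\chi_V,\chi_i\rangle$, which
does not depend on $i$.

Let $\gamma\in\Gamma$ represent a primitive closed geodesic of complex length
$L$. The primitive closed geodesics of $M_i$ above it correspond to the cycles
of $\rho(\gamma)$ on $F/K_i$, and a $k$-cycle gives complex length $kL$. The
cycle type of a permutation is determined by the numbers of fixed points of its
powers, here $\chi_i(\rho(\gamma)^j)$. So the complex lengths of the primitive
closed geodesics agree, and hence so do those of their iterates.
\end{proof}

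\begin{example}
\label{fano}
From now on $G=\PSL(2,7)\cong\GL(3,2)$, a group of order $168$. Let $H_1$ be
the stabilizer of a non-zero vector in $\BF_2^3$, and $H_2$ the stabilizer of a
non-zero linear form. Both have index $7$ and order $24$. This classical pair
is almost conjugate: a matrix $A$ fixes as many vectors as forms, because $A-I$
and its transpose have the same rank. It is not conjugate, since the orbits of
$H_1$ on non-zero vectors have sizes $1$ and $6$, whereas $H_2$ preserves the
set of $3$ non-zero vectors in a plane.
\end{example}

\section{Isometries between 1-cusped covers of a Bianchi orbifold}

Put $\calO=\BZ[\omega]$ and $B=\PSL(2,\calO)$. The elements of $\calO$ of
absolute value $1$ are its units $\pm\omega^k$. The lattice $B$ has one cusp,
and $B_\infty$ consists of the maps $(z,y)\mapsto(\omega^kz+v,y)$ with
$v\in\calO$. The isometries
$$
r(z,y)=(-z,y) \qquad\text{and}\qquad \sigma(z,y)=(\bar z,y)
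$$
normalize $B$. Indeed, conjugation by $r$ changes the signs of the off-diagonal
entries of a matrix, and conjugation by $\sigma$ sends $\gamma$ to its complex
conjugate $\bar\gamma$.

\begin{lemma}
\label{ford}
Let $\Gamma_1,\Gamma_2<B$ be torsion-free subgroups of finite index, each with
one cusp. If $\HH/\Gamma_1$ and $\HH/\Gamma_2$ are isometric, then
$g\Gamma_1g^{-1}=\Gamma_2$ for some $g\in\langle B,r,\sigma\rangle$.
\end{lemma}

\begin{proof}
Lift the isometry to an isometry $g$ of $\HH$, so that
$g\Gamma_1g^{-1}=\Gamma_2$. Since $\Gamma_2$ has one cusp, we may compose with
an element of $\Gamma_2$ and assume that $g(\infty)=\infty$. Then
$$
g(z,y)=(uz+v,|u|y) \qquad\text{or}\qquad g(z,y)=(u\bar z+v,|u|y)
$$
for some $u\in\BC^*$ and $v\in\BC$. The volumes are equal, so $\Gamma_1$ and
$\Gamma_2$ have the same index in $B$. By \eqref{cusp}, the translation
lattices $(\Gamma_1)_\infty$ and $(\Gamma_2)_\infty$ have the same index in
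$B_\infty$, and hence the same covolume in $\BC$. As $g$ conjugates one to the
other, $|u|=1$.

Thus $g$ is a Euclidean isometry preserving the horoball $\calH=\{y>1\}$, and
it carries the $\Gamma_1$-orbit of $\calH$ to the $\Gamma_2$-orbit of $\calH$.
Both orbits are equal to the $B$-orbit (the Ford horoballs), because
$B=\Gamma_iB_\infty$ and $B_\infty$ preserves $\calH$. For $c\neq0$, the
element $\mat abcd\in B$ takes $\calH$ to the ball of Euclidean diameter
$|c|^{-2}$ tangent to $\BC$ at $a/c$. The Ford horoballs of diameter $1$ are
therefore based at points of $\calO$, and the matrices $\mat a{-1}10$ show that
every point of $\calO$ occurs. It follows that $g(\calO)=\calO$. So $v=g(0)$
and $u=g(1)-g(0)$ lie in $\calO$, and $u=\pm\omega^k$. Hence
$g\in B_\infty\langle r,\sigma\rangle$.
\end{proof}

\section{Proof of Theorem \ref{main}: Two primes above 7}

\subsection{The construction}

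Since $2^2+2+1=7$, there is a ring homomorphism $\pi:\calO\to\BF_7$ with
$\pi(\omega)=2$ and $\pi(\bar\omega)=4$. The map
$a\mapsto(\pi(a),\pi(\bar a))$ sends $1$ to $(1,1)$ and $\omega$ to $(2,4)$, so
it takes $\calO$ onto $\BF_7\times\BF_7$. Applying $\pi$ to matrix entries, we
define
$$
\rho:B\longrightarrow G\times G,\qquad
\rho(\gamma)=(\pi(\gamma),\pi(\bar\gamma)).
$$

\begin{proposition}
\label{key}
Let $\Gamma<B$ be a torsion-free subgroup with one cusp, of finite index $m$
prime to $7$. For $i=1,2$ put
$$
\Gamma_i=\Gamma\cap\rho^{-1}(H_1\times H_i),\qquad M_i=\HH/\Gamma_i.
$$
Then $M_1$ and $M_2$ are non-isometric 1-cusped covers of $\HH/\Gamma$ of
degree $49$, with the same infinite discrete spectrum, the same Eisenstein
series and the same complex length spectrum.
\end{proposition}

\begin{proof}
{\em Surjectivity.} For $x=\infty$ (respectively $x=0$), let $N_x<B$ and
$U_x<G$ be the groups of upper (respectively lower) unitriangular matrices.
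Then $\rho(N_x)=U_x\times U_x$, which has order $49$. Since $N_x$ is normal in
$B_x$, the index $[N_x:N_x\cap\Gamma]=[N_x\Gamma_x:\Gamma_x]$ divides
$[B_x:\Gamma_x]$, which is $m$ by \eqref{cusp}. As $m$ is prime to $7$, we get
$$
\rho(N_x\cap\Gamma)=U_x\times U_x.
$$
The groups $U_\infty$ and $U_0$ generate $G$, so $\rho(\Gamma)=G\times G$. In
particular $[\Gamma:\Gamma_i]=49$ and $\rho(\Gamma_i)=H_1\times H_i$.

\smallskip
{\em One cusp.} The subgroups $H_1\times H_i$ and $U_\infty\times U_\infty$
have coprime orders $24^2$ and $7^2$, so their product is all of $G\times G$.
Hence $\Gamma=\Gamma_i\Gamma_\infty$, and $M_i$ has one cusp by \eqref{cusp}.

\smallskip
{\em Isospectrality.} The permutation character of a product action is the
product of the characters of its factors. So $H_1\times H_1$ and
$H_1\times H_2$ are almost conjugate by Example \ref{fano}, and Proposition
\ref{sunada} applies.

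\smallskip
{\em Non-isometry.} Call a subgroup $\Lambda<B$ {\em balanced} if
$\pi(\Lambda)$ and $\pi(\bar\Lambda)$ are conjugate subgroups of $G$.
Conjugating $\Lambda$ by an element of $B$ replaces each of these two subgroups
by a conjugate. Conjugating by $r$ applies one and the same automorphism
$\mat abcd\mapsto\mat a{-b}{-c}d$ of $G$ to both. Conjugating by $\sigma$
interchanges them. Thus conjugation by $\langle B,r,\sigma\rangle$ preserves
the property of being balanced. Now $\pi(\Gamma_i)=H_1$ and
$\pi(\bar\Gamma_i)=H_i$, so $\Gamma_1$ is balanced and $\Gamma_2$ is not. By
Lemma \ref{ford}, $M_1$ and $M_2$ are not isometric.
\end{proof}

\subsection{Cyclic covers of the figure-eight knot complement}

By Riley \cite{Ri}, the figure-eight knot complement is $X_1=\HH/\Gamma^{(1)}$
for a torsion-free subgroup $\Gamma^{(1)}$ of index $12$ in $B$. The group
$\Gamma^{(n)}$ of $X_n$ is the kernel of
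$\Gamma^{(1)}\to H_1(X_1;\BZ)=\BZ\to\BZ/n\BZ$. A meridian is peripheral and
maps to a generator, so $X_n$ has one cusp by \eqref{cusp}. The index
$[B:\Gamma^{(n)}]=12n$ is prime to $7$ whenever $n$ is. Proposition \ref{key},
applied to $\Gamma^{(n)}$, now proves Theorem \ref{detailed}, and with it
Theorem \ref{main}. \qed

\section{Final comments}

A single prime above $7$ would not have been enough. Conjugation by $r$ inverts
Riley's generators $\mat1101$ and $\mat10{-\omega}1$ of $\Gamma^{(1)}$, and it
induces the outer automorphism of $G$, which exchanges the conjugacy classes of
$H_1$ and $H_2$. The $7$-fold covers of $X_1$ defined by $\pi^{-1}(H_1)$ and
$\pi^{-1}(H_2)$ are therefore isometric. This is the obstacle met in
\cite[Sec.4]{BroD}. With two primes, $r$ exchanges the classes in both factors
at once, and so does no harm.

Our manifolds differ from those of \cite{GR}. They are arithmetic and mutually
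commensurable, and the smallest pair has volume $49\Vol(X_1)\approx 99.46$. The
longer construction of \cite{GR} yields non-arithmetic pairs, some of them of
smaller volume. That paper also proves, by separate methods, that $X_1$ itself
is determined by its spectral data; we have not revisited that result.

\begin{thebibliography}{99}

\bibitem{BroD}
Robert Brooks and Orit Davidovich.
\newblock Isoscattering on surfaces.
\newblock {\em J. Geom. Anal.}, 13(1):39--53, 2003.

\bibitem{EGM}
J{\"u}rgen Elstrodt, Fritz Grunewald, and Jens Mennicke.
\newblock {\em Groups acting on hyperbolic space}.
\newblock Springer Monographs in Mathematics. Springer-Verlag, Berlin, 1998.

\bibitem{GR}
Stavros Garoufalidis and Alan~W. Reid.
\newblock Constructing 1-cusped isospectral non-isometric hyperbolic
3-manifolds.
\newblock arXiv:1509.05309.

\bibitem{GHH}
Oliver Goodman, Damian Heard, and Craig Hodgson.
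\newblock Commensurators of cusped hyperbolic manifolds.
\newblock {\em Experiment. Math.}, 17(3):283--306, 2008.

\bibitem{Kac}
Mark Kac.
\newblock Can one hear the shape of a drum?
\newblock {\em Amer. Math. Monthly}, 73(4, part II):1--23, 1966.

\bibitem{Lin}
Benjamin Linowitz.
\newblock Constructing multicusped hyperbolic manifolds that are isospectral
and not isometric.
\newblock {\em Rocky Mountain J. Math.}, 54(3):809--821, 2024.
arXiv:2307.09718.

\bibitem{Reid}
Alan~W. Reid.
\newblock Isospectrality and commensurability of arithmetic hyperbolic $2$- and
$3$-manifolds.
\newblock {\em Duke Math. J.}, 65(2):215--228, 1992.

\bibitem{Ri}
Robert Riley.
\newblock A quadratic parabolic group.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 77:281--288, 1975.

\bibitem{Su}
Toshikazu Sunada.
\newblock Riemannian coverings and isospectral manifolds.
\newblock {\em Ann. of Math. (2)}, 121(1):169--186, 1985.

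\bibitem{Ven1}
Alexei~B. Venkov.
\newblock On the space of cusp functions for a Fuchsian group of the first kind
with nontrivial commensurator.
\newblock {\em Dokl. Akad. Nauk SSSR}, 239(3):511--514, 1978.

\bibitem{Ven2}
Alexei~B. Venkov.
\newblock A remark on the discrete spectrum of the automorphic Laplacian for a
generalized cycloidal subgroup of the general Fuchsian group.
\newblock {\em Zap. Nauchn. Sem. LOMI}, 160:31--36, 1987.

\bibitem{Vig}
Marie-France Vign{\'e}ras.
\newblock Vari\'et\'es riemanniennes isospectrales et non isom\'etriques.
\newblock {\em Ann. of Math. (2)}, 112(1):21--32, 1980.

\end{thebibliography}

\end{document}
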